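\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\widetilde H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Powers of Hardy operators in a half-space]{On the domains of powers of\\ Hardy operators in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev spaces generated in $L^q$ by ordinary and fractional Hardy operators on a half-space, for all coupling constants including the critical one. An explicit polynomial in Hardy's averaging operator maps them onto the usual Sobolev spaces of functions supported in the half-space. This holds below, at and above the threshold where the theorems of Frank--Merz and Bui--Merz stop. We deduce necessary and sufficient conditions for two such spaces to coincide and for test functions to be a core. On test functions, the norms remain equivalent beyond the threshold, except at an explicit discrete set of powers.
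\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Setting of the problem}

Let $d\geq1$ and $\alpha\in(0,2]$. This paper is about the Hardy operators
$$
L_\lambda=(-\Delta)^{\alpha/2}_{\R^d_+}+\lambda x_d^{-\alpha}
\qquad\text{on}\ \R^d_+=\{(x',x_d)\in\R^{d-1}\times\R:\ x_d>0\}\,.
$$
The first term is the regional fractional Laplacian if $\alpha<2$ and the Dirichlet Laplacian if $\alpha=2$. By the sharp Hardy inequality, due to Bogdan and Dyda \cite{BD} for $\alpha<2$, one has $L_\lambda\geq0$ exactly when $\lambda$ is at least a critical value $\lambda_*\leq0$.

Frank and Merz \cite[Theorem 1]{FM} compared the powers of $L_\lambda$ and $L_0$ in $L^2(\R^d_+)$, assuming that $s\in(0,2]$ and, if $\alpha<2$, that $\lambda\geq0$. With an exponent $p$ recalled below, they proved that
\begin{equation}\label{eq:fm}
\begin{aligned}
\dom L_\lambda^{s/2}&\subset\dom L_0^{s/2} &&\text{if}\ s<(1+2p)/\alpha\,,\\
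\dom L_0^{s/2}&\subset\dom L_\lambda^{s/2} &&\text{if}\ s<(1+2(\alpha-1)_+)/\alpha\,.
\end{aligned}
\end{equation}
In both cases they obtained the corresponding inequality between the homogeneous norms and showed that $C_c^\infty(\R^d_+)$ is a core for the operator on the left.

We ask what the domains are when the restrictions on $\lambda$ and $s$ are dropped. Theorem~\ref{main} answers this, in $L^q$ as well as in $L^2$. Theorem~\ref{comparison} then shows that the inclusion, the inequality on test functions and the core property hold in three different ranges of~$s$.

\subsection{Main result}

\subsubsection*{Definition of the operators}

Functions on $\R^d_+$ are always extended by zero to $\R^d$. We let $L_\lambda$ be the selfadjoint operator in $L^2(\R^d_+)$ associated with the closure of
\begin{equation}\label{eq:form}
Q_\lambda[u]:=\|(-\Delta)^{\alpha/4}u\|_{L^2(\R^d)}^2+(\lambda-\lambda_0)\int_{\R^d_+}\frac{|u|^2}{x_d^\alpha}\,dx\,,
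\qquad u\in C_c^\infty(\R^d_+)\,,
\end{equation}
where $\lambda_0:=\pi^{-1}\Gamma(\alpha)\sin\frac{\pi\alpha}2$. This is the operator of \cite{FM}. Indeed, for $\alpha<2$, \cite[Remark~7]{FM} gives
\begin{equation}\label{eq:form2}
Q_\lambda[u]=\frac{\mathcal A_d}2\iint_{\R^d_+\times\R^d_+}\frac{|u(x)-u(y)|^2}{|x-y|^{d+\alpha}}\,dx\,dy+\lambda\int_{\R^d_+}\frac{|u|^2}{x_d^\alpha}\,dx\,,
\end{equation}
where $\mathcal A_d>0$ is the normalization constant of $(-\Delta)^{\alpha/2}$ on $\R^d$.

\subsubsection*{Definition of the exponents}

Let $p_*:=\frac{\alpha-1}2$, and let $M:=\alpha$ for $\alpha<2$ and $M:=\infty$ for $\alpha=2$. The meromorphic function
$$
C(z):=\lambda_0+\pi^{-1}\,\Gamma(1+z)\,\Gamma(\alpha-z)\sin\pi(z-\tfrac\alpha2)
$$
is an increasing bijection from $[p_*,M)$ to $[\lambda_*,\infty)$, and it equals $z(z-1)$ if $\alpha=2$; see \cite[Subsection 1.2]{FM}. For $\lambda\geq\lambda_*$ we define $p=p_\lambda\in[p_*,M)$ by $C(p)=\lambda$, so that $p_0=(\alpha-1)_+$. We put
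$$
E_\lambda:=\{p,\ p+\alpha,\ p+2\alpha,\ \ldots\}\,.
$$
We call $q\in(1,\infty)$ \emph{admissible} if
$$
-p<1/q<1+p\,.
$$
The value $q=2$ is always admissible, and so is every $q$ when $\alpha\geq1$ or $\lambda\geq0$. We will see that $e^{-tL_\lambda}$ extends to a bounded semigroup on $L^q(\R^d_+)$ if and only if $q$ is admissible. In that case $\dom_qL_\lambda^{s/2}$ denotes the domain of the fractional power of $L_\lambda$ in $L^q$. Given $s>0$ and $q$, we always write
$$
\sigma:=\frac{\alpha s}2\,,\qquad \nu:=\frac{\alpha s}2-\frac1q\,.
$$
For $q=2$ the conditions in \eqref{eq:fm} read $\nu<p_\lambda$ and $\nu<p_0$.

\subsubsection*{Notation}

The constants implicit in $\lesssim$ and $\sim$ may depend on $d$, $\alpha$, $q$, $s$ and the coupling constants. We write $\|\cdot\|_q$ for $L^q$-norms and $\langle y\rangle:=1+|y|$. The space
$$
\tH^{\sigma,q}:=\{v\in H^{\sigma,q}(\R^d):\ v=0\ \text{for}\ x_d<0\}
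$$
is the closure of $C_c^\infty(\R^d_+)$ in the Bessel potential space $H^{\sigma,q}(\R^d)$.

\subsubsection*{Main result -- Description of the domains}

We introduce Hardy's averaging operator in the normal variable and a polynomial in it,
\begin{equation}\label{eq:T}
\cH u(x):=\frac1{x_d}\int_0^{x_d}u(x',y)\,dy\,,\qquad
T_\lambda:=\prod_{\kappa\in E_\lambda,\ \kappa\leq\nu}\bigl(1-(1+\kappa)\cH\bigr)\,.
\end{equation}
The factor with index $\kappa$ annihilates $x_d^\kappa$. If $\nu<p$, then $T_\lambda$ is the identity.

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$ and $\lambda\geq\lambda_*$, let $q$ be admissible, and let $s>0$ with $\nu<M$. Then $T_\lambda$ is an automorphism of $L^q(\R^d_+)$,
$$
\dom_qL_\lambda^{s/2}=\{u\in L^q(\R^d_+):\ T_\lambda u\in\tH^{\sigma,q}\}\,,
$$
and
$$
\|L_\lambda^{s/2}u\|_{L^q(\R^d_+)}\sim\|(-\Delta)^{\sigma/2}\,T_\lambda u\|_{L^q(\R^d)}
\qquad\text{for all}\ u\in\dom_qL_\lambda^{s/2}\,.
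$$
\end{theorem}

The assumption $\nu<M$ is void if $\alpha=2$ and means $s<2+\frac2{\alpha q}$ if $\alpha<2$. Unless $0\in E_\lambda$, this is exactly the range in which test functions belong to the domain (Proposition~\ref{opt}). It contains all $s\leq2$. Higher powers are therefore covered by iteration, since $u\in\dom_qL_\lambda^{1+s/2}$ if and only if $u\in\dom_qL_\lambda$ and $L_\lambda u\in\dom_qL_\lambda^{s/2}$.

Just above the threshold $\nu=p$, the theorem says that $u$ acquires a boundary term $g(x')x_d^p$. We show in Proposition~\ref{trace} that $g$ ranges over the Besov space $B^{\nu-p}_{q,q}(\R^{d-1})$.

\begin{theorem}\label{comparison}
Let $\alpha\in(0,2]$, let $\lambda,\mu\geq\lambda_*$ be distinct, let $q$ be admissible for both, and let $s>0$.
\begin{enumerate}
\item One has $\dom_qL_\lambda^{s/2}=\dom_qL_\mu^{s/2}$ if and only if $\nu<\min\{p_\lambda,p_\mu\}$.
\item If $p_\lambda\notin E_\mu$, then $\dom_qL_\lambda^{s/2}\subset\dom_qL_\mu^{s/2}$ if and only if $\nu<p_\lambda$. If $p_\lambda\in E_\mu$, the inclusion holds for all $\nu<M$. In both ranges,
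\begin{equation}\label{eq:ineq}
\|L_\mu^{s/2}u\|_q\lesssim\|L_\lambda^{s/2}u\|_q
\end{equation}
for all $u\in\dom_qL_\lambda^{s/2}$.
\item Let $\nu<M$. Then both domains contain $C_c^\infty(\R^d_+)$, and \eqref{eq:ineq} holds for all $u\in C_c^\infty(\R^d_+)$ if and only if $\nu\notin E_\lambda\setminus E_\mu$.
\item The set $C_c^\infty(\R^d_+)$ is an operator core of $L_\lambda^{s/2}$ in $L^q$ if and only if $\nu\leq p_\lambda$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{FM}. To see what it adds in that setting, take $q=2$, $s\in(0,2]$ and any nonzero $\lambda\geq\lambda_*$. Then
$$
\|L_0^{s/2}u\|_2\lesssim\|L_\lambda^{s/2}u\|_2\ \ \text{on}\ C_c^\infty(\R^d_+)
\qquad\text{if and only if}\qquad s\neq(1+2p)/\alpha\,,
$$
and the opposite inequality holds whenever $s\neq(1+2(\alpha-1)_+)/\alpha$. Moreover, among all $s>0$, the first condition in \eqref{eq:fm} is necessary and sufficient, with one family of exceptions: if $\alpha=2$ and $p\in\{3,5,7,\ldots\}$, the inclusion holds for every $s$.

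\begin{remark}\label{open}
Parts (2) and (3) leave one case undecided, namely where $\alpha<1$, $p_\lambda-p_\mu\in\alpha\mathbb Z$ and $s\geq2+\frac2{\alpha q}$. In comparisons with $L_0$ this occurs only for $\alpha\leq1/3$, and then for finitely many coupling constants. For $d=1$ the question of inclusion is decided in Remark~\ref{oned}. We do not settle it for $d\geq2$.
\end{remark}

The proof of Theorem~\ref{main} rests on two results that may be useful elsewhere. From now on, $A=A_\lambda$ is the operator $L_\lambda$ in dimension one. On $\R^d_+$ it acts in the variable $x_d$. We also put $P:=(-\Delta_{x'})^{1/2}$, with $P:=0$ if $d=1$.

\begin{theorem}[Diagonalization on the half-line]\label{diag}
Let $\alpha\in(0,2]$ and $\lambda\geq\lambda_*$. Then $A=W^{-1}x^{-\alpha}W$ in $L^2(\R_+)$, where $W$ is the unitary Mellin multiplier whose symbol is the function $\Theta$ of Lemma~\ref{theta}.
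\end{theorem}

\begin{theorem}[Separation of variables]\label{sep}
Under the assumptions of Theorem~\ref{main}, $\dom_qL_\lambda^{s/2}=\dom_qA^{s/2}\cap\dom_qP^\sigma$, and on this space
$$
\|L_\lambda^{s/2}u\|_q\sim\|A^{s/2}u\|_q+\|P^\sigma u\|_q\,.
$$
\end{theorem}

\subsection{Background and motivation}

Comparisons of Sobolev norms allow one to replace a Hardy operator by an operator to which Fourier analysis applies. For a point singularity they were proved by Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} in the local case, with a view to dispersive equations. Frank, Merz and Siedentop \cite{FMS} treated the fractional case, with a view to relativistic atoms.

For the half-space, the results closest to ours are \cite{FM} and its extension to $L^q$ by Bui and Merz \cite{BM}. The latter proves \eqref{eq:ineq} on test functions when one of the coupling constants is zero, $s\leq2$, $s<2d/\alpha$ and $\nu<p_\lambda$. Both papers use pointwise heat kernel bounds, which for $\alpha<2$ are those of \cite{CKSV} and require a nonnegative coupling. Both give conditional statements for negative couplings, and Jakubowski and Maciocha \cite{JM} have supplied the required bounds for $d=1$. The arguments in \cite{FM,BM} pass through the boundedness of $x_d^{-\sigma}L_\lambda^{-s/2}$, which fails for $\nu\geq p$. Better heat kernel bounds would therefore not take them to the threshold or beyond it.

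More is known about particular operators when $s=2$. For $\alpha=2$, operator domains were described by Derezi\'nski and Georgescu \cite{DG} on the half-line and by Metafune, Negro and Spina \cite{MNS} on the half-space. For $\lambda=\lambda_0$, a boundary term $x_d^{\alpha/2}$ with a coefficient in a Besov space is familiar from Grubb's transmission spaces \cite{Gr}. The operator $1-\cH$ was related to fractional Sobolev norms by Krugljak, Maligranda and Persson \cite{KMP}.

\subsection{Method of proof and organization of the paper}

We use no pointwise heat kernel bounds for $L_\lambda$. Section~\ref{s:prelim} collects standard tools. On the half-line, the formal identity $Ax^z=(\lambda-C(z))x^{z-\alpha}$ reduces the diagonalization of $A$ to a difference equation for a Mellin multiplier $\Theta$. We solve this equation in Appendix~\ref{s:theta} and prove Theorem~\ref{diag} in Section~\ref{s:diag}. In Section~\ref{s:halfline} we read off the domains in $L^q(\R_+)$. The role of $T_\lambda$ is to account for the zeros of $\Theta$ between the lines $\re z=-1/q$ and $\re z=\nu$.

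Diagonalization by Mellin multipliers is not new. For $\alpha=2$ it amounts to the Hankel transform \cite{BDG}, and difference equations of this kind occur in the study of self-similar processes \cite{PZ}. Xiong, Yao and Zhang \cite{XYZ} recently used the method for $\sqrt{-\Delta}+a|x|^{-1}$ in $\R^3$ at subcritical coupling, with the same convolution kernel as in our appendix. The passage from imaginary powers to the semigroup in Section~\ref{s:halfline} adapts an idea of Cowling \cite{Co}.

Section~\ref{s:sep} treats $d\geq2$. As in \cite{MNS}, we use operator-valued Fourier multipliers in $x'$. For $\alpha<2$, however, $L_\lambda$ is not the sum of a normal and a tangential operator. What replaces this structure is that $L_\lambda P^{-\alpha}$ is an invertible, bounded perturbation of $AP^{-\alpha}$, even for $\lambda=\lambda_*$. Section~\ref{s:main} contains the proofs of Theorems~\ref{main} and~\ref{comparison}, the trace theorem and a discussion of optimality.

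\section{Fractional powers and Mellin multipliers}\label{s:prelim}

\subsection{Fractional powers}

Let $\Lambda\geq0$ be selfadjoint in $L^2$, let $1<q<\infty$, and assume that $\|t(t+\Lambda)^{-1}\|_{q\to q}\lesssim1$ for $t>0$. Then the extended resolvents are those of a densely defined sectorial operator in $L^q$, again called $\Lambda$. We use the following standard facts; see \cite[Chapters 2, 3 and 6]{Ha}.
\begin{enumerate}
\item[(F1)] For an integer $k>\theta>0$, the operator $\Lambda^\theta(1+\Lambda)^{-k}$ is bounded on $L^q$, and its $L^2$ and $L^q$ versions agree on $L^2\cap L^q$. For $u,f\in L^q$, one has $u\in\dom_q\Lambda^\theta$ and $\Lambda^\theta u=f$ if and only if $\Lambda^\theta(1+\Lambda)^{-k}u=(1+\Lambda)^{-k}f$. In particular, if $u\in L^q\cap\dom_2\Lambda^\theta$ and $\Lambda^\theta u\in L^q$, then $u\in\dom_q\Lambda^\theta$, with the same image.
\item[(F2)] If $\theta'>\theta$, then $\dom_q\Lambda^{\theta'}$ is a core of $\Lambda^\theta$. Moreover, $\dom_q(1+\Lambda)^\theta=\dom_q\Lambda^\theta$, and $\Lambda^{1+\theta}=\Lambda^\theta\Lambda$ with equality of domains.
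\item[(F3)] If $\dom_q\Lambda_1^\theta\subset\dom_q\Lambda_2^\theta$, then $\dom_q\Lambda_1^{\theta_1}\subset\dom_q\Lambda_2^{\theta_2}$ for $0<\theta_2<\theta_1<\theta$. (This follows by real interpolation with $L^q$.)
\end{enumerate}

\subsection{The Mellin transform}

For a function $u$ on $\R_+$ let
$$
\widehat u(z):=\int_0^\infty u(x)\,x^{-z-1}\,dx\,,\qquad\tau:=\im z\,.
$$
Then $\widehat{x^{-w}u}(z)=\widehat u(z+w)$ and
$$
\int_0^\infty|u|^2x^{-2c-1}\,dx=\frac1{2\pi}\int_\R|\widehat u(c+i\tau)|^2\,d\tau\,.
$$
Let $\cS(a,b)$ be the Fr\'echet space of smooth functions on $\R_+$ such that $x^{-c}(x\partial_x)^ku$ is bounded for all $k\geq0$ and $c\in(a,b)$. It contains $C_c^\infty(\R_+)$ as a dense subspace, and it embeds into $L^q$ if $a<-1/q<b$. The Mellin transforms of its elements are the holomorphic functions in $a<\re z<b$ that decrease rapidly in closed substrips. Hence a holomorphic function $m$ that is polynomially bounded in closed substrips defines a continuous operator $\Op(m):\widehat u\mapsto m\widehat u$ on $\cS(a,b)$.

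The isometry $u\mapsto e^{y/q}u(e^y)$ from $L^q(\R_+)$ to $L^q(\R)$ turns the Mellin transform on $\re z=-1/q$ into the Fourier transform. Thus Mikhlin's theorem gives
\begin{equation}\label{eq:mikhlin}
\|\Op(m)\|_{q\to q}\lesssim\sup_{\re z=-1/q}\bigl(|m(z)|+\langle\tau\rangle|m'(z)|\bigr)\,.
\end{equation}
On $L^q$, the multiplier $\Op(m)$ is always taken along this line. For example, $\cH=\Op(\frac1{z+1})$, and so
\begin{equation}\label{eq:omega}
T_\lambda=\Op(\omega_\lambda)\,,\qquad\omega_\lambda(z):=\prod_{\kappa\in E_\lambda,\ \kappa\leq\nu}\frac{z-\kappa}{z+1}\,.
\end{equation}

\subsection{Sobolev spaces}

Let $\partial_d^\sigma$ be the Fourier multiplier $(i\xi_d)^\sigma$, written $\partial^\sigma$ if $d=1$. On functions vanishing for $x_d<0$ it is the Riemann--Liouville derivative. By the Marcinkiewicz multiplier theorem, $v\in L^q(\R^d)$ lies in $H^{\sigma,q}$ if and only if $\partial_d^\sigma v$ and $P^\sigma v$ lie in $L^q$, and
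\begin{equation}\label{eq:split}
\|(-\Delta)^{\sigma/2}v\|_q\sim\|\partial_d^\sigma v\|_q+\|P^\sigma v\|_q\,.
\end{equation}
Since $\cH v=\int_0^1v(x',tx_d)\,dt$, Minkowski's inequality shows that
\begin{equation}\label{eq:Hinv}
\cH\,\tH^{\sigma,q}\subset\tH^{\sigma,q}\,,\qquad
\|\partial_d^\sigma\cH v\|_q\lesssim\|\partial_d^\sigma v\|_q\,,\qquad
\|P^\sigma\cH v\|_q\lesssim\|P^\sigma v\|_q\,.
\end{equation}

For $v\in C_c^\infty(\R_+)$, the function $\partial^\sigma v$ vanishes near zero and is $O(x^{-1-\sigma})$ at infinity. The beta integral and analytic continuation give
\begin{equation}\label{eq:RL}
\widehat{\partial^\sigma v}(z)=\frac{\Gamma(1+z+\sigma)}{\Gamma(1+z)}\,\widehat v(z+\sigma)\,,\qquad\re z>-1-\sigma\,.
\end{equation}
If $-1\leq a<-1/q$ and $b>\nu$, the right side defines a continuous map from $\cS(a,b)$ to $\cS(a,b-\sigma)\subset L^q$. For such $a$ and $b$, therefore, $\cS(a,b)$ embeds continuously and densely into $\tH^{\sigma,q}$, and \eqref{eq:RL} holds for its elements on $\re z=-1/q$. Finally, \eqref{eq:RL} and \eqref{eq:mikhlin} imply, in any dimension, Hardy's inequality
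\begin{equation}\label{eq:hardy}
\|x_d^{-\sigma}v\|_q\lesssim\|\partial_d^\sigma v\|_q\qquad\text{for all}\ v\in\tH^{\sigma,q}\,.
\end{equation}

\section{Proof of the diagonalization (Theorem \ref{diag})}\label{s:diag}

We put $\psi(z):=\lambda-C(z)$. The following lemma is proved in Appendix~\ref{s:theta}.

\begin{lemma}\label{theta}
There is a meromorphic function $\Theta=\Theta_\lambda$ on $\C$ with these properties.
\begin{enumerate}
\item[(a)] $\Theta(z)=\psi(z)\Theta(z-\alpha)$, $\ \Theta(z)\Theta(-1-z)=1$ and $\Theta(\bar z)=\overline{\Theta(z)}$.
\item[(b)] $\Theta$ is holomorphic in $-1-p<\re z<M$. Its zeros there are simple and are precisely the points of $E_\lambda$ in this strip.
\item[(c)] In any vertical strip of finite width, $\Theta$ has finitely many zeros and poles. With $\Phi:=\Theta'/\Theta$, one has there, for large $|\tau|$,
$$
\Phi(z)=\ln|\tau|+O(1)\,,\qquad\Phi'(z)=O(|\tau|^{-1})\,,\qquad|\Theta(z)|\sim|\tau|^{\re z+1/2}\,.
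$$
\end{enumerate}
\end{lemma}

By (a),
\begin{equation}\label{eq:modulus}
|\Theta|=1\ \ \text{on}\ \re z=-\tfrac12\,,\qquad|\Theta|^2=\psi\ \ \text{on}\ \re z=p_*\,.
\end{equation}
For the second identity, note that $z-\alpha=-1-\bar z$ on that line. Thus $W:=\Op(\Theta)$ is unitary on $L^2(\R_+)$. By (b) and (c) it is also an automorphism of $\cS(-1-p,p)$.

\begin{proof}[Proof of Theorem \ref{diag}]
\emph{Step 1.} We show that for $u\in C_c^\infty(\R_+)$,
\begin{equation}\label{eq:formmellin}
Q_\lambda[u]=\frac1{2\pi}\int_\R\psi(p_*+i\tau)\,|\widehat u(p_*+i\tau)|^2\,d\tau\,.
\end{equation}
For $\alpha=2$ this is Plancherel's identity, because $\psi(z)=|z|^2+\lambda$ on $\re z=\frac12$. Let $\alpha<2$. By \cite[Appendix A]{FM} and analyticity,
$$
C(z)=\mathcal A_1\int_0^1\frac{(t^z-1)(1-t^{\alpha-1-z})}{(1-t)^{1+\alpha}}\,dt\,,\qquad-1<\re z<\alpha\,.
$$
Substituting $t=e^{-y}$ and subtracting the value at $p_*$, we get
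\begin{equation}\label{eq:C}
C(p_*+w)=\lambda_*+2\mathcal A_1\int_0^\infty\frac{\cosh(wy)-1}{(2\sinh\frac y2)^{1+\alpha}}\,dy\,,\qquad|\re w|<\tfrac{1+\alpha}2\,.
\end{equation}
The ground state representation \cite[Theorem 1.2]{FS}, which is trivial for $\alpha=1$, states in terms of $U(y):=e^{-p_*y}u(e^y)$ that
$$
Q_{\lambda_*}[u]=\frac{\mathcal A_1}2\iint_{\R\times\R}\frac{|U(y)-U(y')|^2}{(2\sinh\frac{|y-y'|}2)^{1+\alpha}}\,dy\,dy'\,.
$$
Since $Q_\lambda[u]-Q_{\lambda_*}[u]=(\lambda-\lambda_*)\|U\|_2^2$, Plancherel's identity and \eqref{eq:C} give \eqref{eq:formmellin}.

\medskip
\emph{Step 2.} Let $Q'[u]:=\|x^{-\alpha/2}Wu\|_2^2$ be the closed form of $W^{-1}x^{-\alpha}W$. For $p_*<b\leq M$, the operator $W$ is continuous on $\cS(-1-p,b)$, so this space embeds continuously into $\dom Q'$. It is therefore contained in the closure of $C_c^\infty(\R_+)$ in the form norm of $Q'$. By \eqref{eq:modulus} and \eqref{eq:formmellin}, $Q'=Q_\lambda$ on $C_c^\infty(\R_+)$. It remains to show that the closure is all of $\dom Q'$.

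The set $W^{-1}C_c^\infty(\R_+)$ is a core of $Q'$. Given $w\in C_c^\infty(\R_+)$ and a small $\epsilon>0$, define $u_\epsilon$ by
$$
\widehat u_\epsilon(z)=\frac{z-p}{z-p-\epsilon}\,\frac{\widehat w(z)}{\Theta(z)}\,.
$$
The zero of $\Theta$ at $p$ is simple, so $u_\epsilon\in\cS(-1-p,p+\epsilon)$, and $u_\epsilon$ lies in the closure. On the lines $\re z=-\frac12$ and $\re z=p_*$, the first fraction has modulus at most one and tends to one almost everywhere as $\epsilon\to0$. By dominated convergence, $u_\epsilon\to W^{-1}w$ in the form norm.
\end{proof}

\section{The half-line operator in $L^q$}\label{s:halfline}

A family of operators on $L^q$ is \emph{R-bounded}, with bound $K$, if
$$
\Bigl\|\Bigl(\sum_j|V_jf_j|^2\Bigr)^{1/2}\Bigr\|_q\leq K\Bigl\|\Bigl(\sum_j|f_j|^2\Bigr)^{1/2}\Bigr\|_q
$$
for all finite choices of members $V_j$ and functions $f_j$. A single bounded operator has this property with $K$ equal to its norm, by the Marcinkiewicz--Zygmund theorem.

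\begin{proposition}\label{semigroup}
If $q$ is admissible, then $\{e^{-tA}:t>0\}$ is R-bounded on $L^q(\R_+)$.
\end{proposition}

\begin{proof}
For $y\in\R$, Theorem~\ref{diag} gives $A^{iy/\alpha}=\Op(m_y)\,x^{-iy}$ on $C_c^\infty(\R_+)$, where $m_y(z):=\Theta(z+iy)/\Theta(z)$. As $q$ is admissible, $\Theta$ has no zeros or poles on $\re z=-1/q$. On this line Lemma~\ref{theta}(c) yields
$$
|m_y|\lesssim\langle y\rangle^{1/2}\,,\qquad|m_y'/m_y|=|\Phi(z+iy)-\Phi(z)|\lesssim|y|\langle y\rangle\langle\tau\rangle^{-1}\,.
$$
Hence $\|A^{iy}\|_{q\to q}\lesssim\langle y\rangle^3$ by \eqref{eq:mikhlin}.

Let $m_y^\circ$ and $\Phi^\circ$ be the corresponding functions for the coupling constant $\lambda_0$. Its exponent is $\alpha/2$, so $q$ is admissible for it. Since $\Phi-\Phi^\circ$ is bounded on the line, the right side of \eqref{eq:mikhlin} for the symbol
$$
\frac{m_y}{m_y^\circ}-1=\exp\Bigl(\int_z^{z+iy}(\Phi-\Phi^\circ)\Bigr)-1
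$$
is $O(|y|)$ when $|y|\leq1$. Altogether,
\begin{equation}\label{eq:imag}
\|A^{iy}-A_{\lambda_0}^{iy}\|_{q\to q}\lesssim|y|\langle y\rangle^2\qquad\text{for all}\ y\in\R\,.
\end{equation}

For $r>0$, Mellin inversion gives $e^{-r}=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R\Gamma(-iy)r^{iy}\,dy$, and the truncated integrals are bounded uniformly in $r$. Both operators are injective by Theorem~\ref{diag}, so the spectral theorem implies
$$
e^{-tA}-e^{-tA_{\lambda_0}}=\frac1{2\pi}\int_\R\Gamma(-iy)\,t^{iy}\bigl(A^{iy}-A_{\lambda_0}^{iy}\bigr)\,dy\,.
$$
Here $|t^{iy}|=1$, and $|y\Gamma(-iy)|$ is bounded and decays exponentially. By \eqref{eq:imag} and Minkowski's inequality, these differences form an R-bounded family.

Finally, by \eqref{eq:form}, $e^{-tA_{\lambda_0}}$ is the semigroup of $(-\Delta)^{\alpha/2}$ killed outside $\R_+$. It is dominated by the semigroup on $\R$, and hence by the Hardy--Littlewood maximal operator. It is thus R-bounded by the Fefferman--Stein inequality.
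\end{proof}

On the half-line we can now treat all powers.

\begin{theorem}\label{halfline}
Let $q$ be admissible and $s>0$. Let $\omega$ be a rational function with $\omega(\infty)=1$ such that $\Theta/\omega$ has no zeros or poles in $-1/q\leq\re z\leq\nu$. Then $T:=\Op(\omega)$ is an automorphism of $L^q(\R_+)$ that maps $\dom_qA^{s/2}$ onto $\tH^{\sigma,q}$, and
$$
\|A^{s/2}u\|_q\sim\|\partial^\sigma Tu\|_q\qquad\text{for all}\ u\in\dom_qA^{s/2}\,.
$$
Such an $\omega$ always exists. If $\nu<M$, one can take $\omega=\omega_\lambda$, that is, $T=T_\lambda$.
\end{theorem}

\begin{proof}
The last two assertions follow from parts (c) and (b) of Lemma~\ref{theta}. Like $\Theta$, the function $\omega$ has no zeros or poles on $\re z=-1/q$, so $T$ is an automorphism by \eqref{eq:mikhlin}.

\medskip
\emph{Step 1.} The space $\mathcal C:=W^{-1}C_c^\infty(\R_+)$ is dense in $\cS(-1-p,p)$, hence in $L^q$. By Theorem~\ref{diag} it is invariant under $e^{-tA}$ and $A^{s/2}$. In particular $\mathcal C\subset\dom_qA^{s/2}$ by (F1). The closure of $\mathcal C$ in the graph norm is invariant under $(1+A)^{-1}=\int_0^\infty e^{-t}e^{-tA}\,dt$. For an integer $k>s/2$ it therefore contains $(1+A)^{-k}\mathcal C$, and hence $\dom_qA^k$. By (F2), $\mathcal C$ is a core of $A^{s/2}$ in $L^q$.

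\medskip
\emph{Step 2.} Choose $a\in(-1,-1/q)$ and $b>\nu$ such that $\Theta/\omega$ has no zeros or poles in $a<\re z<b$. Then $\Op(\omega/\Theta)$ is an automorphism of $\cS(a,b)$. Consequently $T\mathcal C=\Op(\omega/\Theta)C_c^\infty(\R_+)$ is dense in $\cS(a,b)$, and so in $\tH^{\sigma,q}$.

\medskip
\emph{Step 3.} Let $u=W^{-1}w\in\mathcal C$. The Mellin transform of $A^{s/2}u=W^{-1}x^{-\sigma}w$ is $\widehat w(z+\sigma)/\Theta(z)$. Comparing with \eqref{eq:RL} for $v=Tu$, we find
$$
A^{s/2}u=\Op(g)\,\partial^\sigma Tu\,,\qquad
g(z):=\frac{\Theta(z+\sigma)}{\omega(z+\sigma)\,\Theta(z)}\,\frac{\Gamma(1+z)}{\Gamma(1+z+\sigma)}\,.
$$
The function $g$ has no zeros or poles on $\re z=-1/q$. By Lemma~\ref{theta}(c) and Stirling's formula, $|g|\sim1$ and $|g'/g|\lesssim\langle\tau\rangle^{-1}$ there. Applying \eqref{eq:mikhlin} to $g$ and $1/g$ gives the asserted equivalence on $\mathcal C$. By Steps 1 and 2, the theorem follows on taking closures.
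\end{proof}

\section{Proof of the separation of variables (Theorem \ref{sep})}\label{s:sep}

There is nothing to prove if $d=1$, so let $d\geq2$. We write $L=L_\lambda$ and
$$
\beta(k):=(1+k^2)^{\alpha/2}-|k|^\alpha\,,\qquad k\in\R\,.
$$
Then $0<\beta\leq1$, and
\begin{equation}\label{eq:beta}
|(k\partial_k)^j\beta(k)|\lesssim_j\langle k\rangle^{\alpha-2}\qquad\text{for all}\ j\geq0\,.
\end{equation}
For $\rho>0$ and $D:=-i\partial_x$ we define the following operators on the half-line:
$$
B(\rho):=\one_{\R_+}\beta(D/\rho)\one_{\R_+}\,,\qquad L(\rho):=A+\rho^\alpha B(\rho)\,,\qquad G(\rho):=\rho^{-\alpha}L(\rho)\,.
$$

\begin{lemma}\label{fibers}
\begin{enumerate}
\item[(a)] There is a $c>0$ such that $G(\rho)\geq c$ for all $\rho>0$.
\item[(b)] The Fourier transform in $x'$ carries $L$ into $\int^\oplus L(|\xi'|)\,d\xi'$.
\item[(c)] One has $|e^{-tL(\rho)}f|\leq e^{-tA}|f|$. Moreover, $\|e^{-tL}\|_{q\to q}=\|e^{-tA}\|_{q\to q}$ for all $q\in(1,\infty)$, where both sides may be infinite.
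\end{enumerate}
\end{lemma}

\begin{proof}
(a) By scaling, let $\rho=1$. Let $\|u\|_2=1$, and let $g$ be the value of the form of $G(1)$ at $u$. Theorem~\ref{halfline} with $q=2$ and $s=\frac12$, where $T_\lambda=1$, gives
$$
\|\partial^{\alpha/4}u\|_2^2\lesssim\|A^{1/4}u\|_2^2\leq\|A^{1/2}u\|_2\leq\sqrt g\,.
$$
Since $\beta(k)+|k|^{\alpha/2}\gtrsim1$, it follows that $1\lesssim g+\sqrt g$.

(b) We have $|\xi|^\alpha=|\xi_d|^\alpha+|\xi'|^\alpha\beta(\xi_d/|\xi'|)$. By \eqref{eq:form}, the form of the direct integral therefore agrees with $Q_\lambda$ on $C_c^\infty(\R^d_+)$. By (a) and $0\leq B(\rho)\leq1$, it is comparable to the form of $A+P^\alpha$. The latter has the core $C_c^\infty(\R^{d-1})\otimes C_c^\infty(\R_+)$, and (b) follows.

(c) Taking the modulus does not increase $Q_\lambda$ (see \eqref{eq:form2} if $\alpha<2$), so $e^{-tL}$ preserves positivity. For $0\leq f,g\in L^2(\R_+)$, the operator
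$$
\phi\mapsto\int_0^\infty g(x_d)\,\bigl(e^{-tL}(\phi\otimes f)\bigr)(\cdot,x_d)\,dx_d
$$
on $L^2(\R^{d-1})$ thus preserves positivity. It is the Fourier multiplier with symbol $\langle g,e^{-tL(|\xi'|)}f\rangle$, which is continuous if we set $L(0):=A$. By Bochner's theorem it is convolution with a positive measure of mass $\langle g,e^{-tA}f\rangle$. This mass bounds the symbol and equals the norm of the convolution on $L^q(\R^{d-1})$. In particular, $\|e^{-tA}\|_{q\to q}\leq\|e^{-tL}\|_{q\to q}$.

Taking indicator functions for $f$ and $g$ and summing, we obtain
$$
|\langle g,e^{-tL(\rho)}f\rangle|\leq\langle|g|,e^{-tA}|f|\rangle\,,\qquad
|\langle v,e^{-tL}u\rangle|\leq\bigl\langle\|v\|_{L^{q'}_{x'}},\,e^{-tA}\|u\|_{L^q_{x'}}\bigr\rangle
$$
for functions that are simple in $x_d$, where $1/q+1/q'=1$. The remaining assertions follow by density.
\end{proof}

Together with Proposition~\ref{semigroup}, this shows that $e^{-tL}$ is a bounded semigroup on $L^q$ for admissible $q$.

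We will use the operator-valued Mikhlin theorem of Weis \cite{We}, in the multidimensional version \cite[Theorem 5.5.10]{HNVW}. For radial symbols it says the following. Let $I$ be $\R$ or $\R_+$, and let $m$ be a smooth function on $(0,\infty)$ whose values are bounded operators on $L^q(I)$. If
$$
\{(\rho\partial_\rho)^jm(\rho):\ \rho>0,\ 0\leq j\leq d-1\}
$$
is R-bounded with bound $K$, then the Fourier multiplier $m(P)$ with symbol $m(|\xi'|)$ has norm $\lesssim K$ on $L^q(\R^{d-1}\times I)$.

This applies to $m(\rho)=f(D/\rho)$ whenever all $(k\partial_k)^jf$ are bounded, the R-bounds being given by the $\ell^2$-valued Mikhlin theorem on $\R$. In particular, $\beta(D_d/P)$ and $B:=B(P)$ are bounded on $L^q$.

\begin{proof}[Proof of Theorem \ref{sep}]
Put $\theta:=s/2$. In $L^2(\R^d_+)$ consider the selfadjoint operators
$$
S:=AP^{-\alpha}\qquad\text{and}\qquad G:=LP^{-\alpha}=S+B\,.
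$$

\emph{Step 1.} We claim that
\begin{equation}\label{eq:res}
\|(t+G)^{-1}\|_{q\to q}\lesssim(1+t)^{-1}\ \ (t\geq0)\,,\qquad\|(t+S)^{-1}\|_{q\to q}\lesssim t^{-1}\ \ (t>0)\,.
\end{equation}
Fix $r>0$. By Lemma~\ref{fibers}(c) and Proposition~\ref{semigroup}, the family $\{e^{-rG(\rho)}:\rho>0\}$ is R-bounded for every admissible exponent, uniformly in $r$. On $L^2$ its R-bound is at most $e^{-cr}$, by Lemma~\ref{fibers}(a). The admissible exponents form an open interval containing $2$. Interpolation of $\ell^2$-valued spaces thus gives an R-bound $\lesssim e^{-c'r}$ on $L^q$, with $c'>0$. Integrating in $r$, we see that the operators $R(\rho):=(t+G(\rho))^{-1}$, $\rho>0$, have R-bound $\lesssim(1+t)^{-1}$.

By the resolvent identity, $R$ is smooth in $\rho$ and
$$
\rho\partial_\rho R=\alpha R-R\,\bigl(\alpha t+\alpha B(\rho)+\rho\partial_\rho B(\rho)\bigr)R\,.
$$
By induction, every $(\rho\partial_\rho)^jR$ has R-bound $\lesssim_j(1+t)^{-1}$. The multiplier theorem gives the first bound in \eqref{eq:res}. The second follows in the same way, with $B(\rho)$ replaced by zero and without the exponential decay.

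Thus $G$ and $S$ are sectorial in $L^q$, and $G$ is invertible. The two resolvent identities relating them extend from $L^2\cap L^q$ to $L^q$. Hence $\dom_qG=\dom_qS$, and $G=S+B$ there.

\medskip
\emph{Step 2.} Call $u\in L^q$ \emph{localized} if $u=\chi(P)u$ for some $\chi\in C_c^\infty(0,\infty)$. Let $(\Lambda,\tilde\Lambda)$ be $(L,G)$ or $(A,S)$, and let $\vartheta>0$. We claim that for localized $u$,
\begin{equation}\label{eq:loc}
u\in\dom_q\Lambda^\vartheta\iff P^{\alpha\vartheta}u\in\dom_q\tilde\Lambda^\vartheta\,,
\qquad\text{and then}\quad\Lambda^\vartheta u=\tilde\Lambda^\vartheta P^{\alpha\vartheta}u\,.
\end{equation}
Indeed, for an integer $k>\vartheta$ the joint spectral theorem gives
$$
(1+\tilde\Lambda)^{-k}\bigl[\Lambda^\vartheta(1+\Lambda)^{-k}\bigr]\chi(P)
=(1+\Lambda)^{-k}\bigl[\tilde\Lambda^\vartheta(1+\tilde\Lambda)^{-k}\bigr]\bigl[P^{\alpha\vartheta}\chi(P)\bigr]
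$$
on $L^2$, and hence on $L^q$. The resolvents commute and are injective, so \eqref{eq:loc} follows from (F1).

If $\eta\in C_c^\infty(\R)$ equals one near zero, the operators $\Pi_n:=\eta(P/n)-\eta(nP)$ produce localized functions and converge strongly to the identity on $L^q$. They commute with $B$ and with the powers of $L$, $A$, $G$, $S$ and $P$. As these powers are closed, estimates between them extend from localized functions to general ones.

\medskip
\emph{Step 3.} We show that $B$ maps $\dom_qS^\vartheta$ into itself if $0<r:=\alpha\vartheta<1/q$. Let $v\in\dom_qS^\vartheta$ be localized. Put $w:=P^{-r}v$, and let $h:=\beta(D_d/P)w$, a function on $\R^d$. Then
\begin{equation}\label{eq:h}
\|\partial_d^rh\|_q\lesssim\|v\|_q+\|S^\vartheta v\|_q\,.
\end{equation}
To see this for $\alpha\leq1$, write $\partial_d^rh=f(D_d/P)v$ with $f(k)=(ik)^r\beta(k)$. Since $r<1\leq2-\alpha$, all $(k\partial_k)^jf$ are bounded by \eqref{eq:beta}. If $\alpha>1$, then $r-1/q<0<p$. Theorem~\ref{halfline} therefore applies to $A^\vartheta$ with $T=1$, and with \eqref{eq:loc} it gives
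$$
\|\partial_d^rh\|_q\lesssim\|\partial_d^rw\|_q\sim\|A^\vartheta w\|_q=\|S^\vartheta v\|_q\,.
$$

By Strichartz's theorem \cite{St}, multiplication by $\one_{\R_+}$ is bounded on $H^{r,q}(\R)$ for $0\leq r<1/q$. By scaling it is also bounded with respect to $\|\partial^r\cdot\|_q$. We apply this to $Bw=\one_{\R^d_+}h$ for fixed $x'$. By Theorem~\ref{halfline}, \eqref{eq:Hinv} and \eqref{eq:loc}, we get $Bv\in\dom_qS^\vartheta$ and
$$
\|S^\vartheta Bv\|_q=\|A^\vartheta Bw\|_q\lesssim\|\partial_d^rBw\|_q\lesssim\|\partial_d^rh\|_q\,.
$$
The claim follows from \eqref{eq:h} and approximation by $\Pi_n$.

\medskip
\emph{Step 4.} We show that $\dom_qG^\theta=\dom_qS^\theta$ whenever $\alpha\theta-1/q<M$. If $\alpha=2$, then $G=1+S$, and this is (F2). Let $\alpha<2$. The case $\theta=1$ is in Step 1. For $\theta<1$, Balakrishnan's formula gives, on the common core $\dom_qS$,
$$
G^\theta-(1+S)^\theta=\frac{\sin\pi\theta}\pi\int_0^\infty t^\theta\,(t+G)^{-1}(B-1)(t+1+S)^{-1}\,dt\,.
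$$
By \eqref{eq:res} the right side is bounded, so the domains agree.

For $\theta=1+\vartheta>1$ we have $\alpha\vartheta<1/q$. By induction on $\lceil\theta\rceil$ we may assume that $Z:=\dom_qS^\vartheta=\dom_qG^\vartheta$. Both domains in question lie in $Z\cap\dom_qS$. For $v$ in this intersection, $Gv-Sv=Bv\in Z$ by Step 3. Hence $Gv\in Z$ if and only if $Sv\in Z$, which is the assertion by (F2).

\medskip
\emph{Step 5.} Since $G$ is invertible, Step 4 and the closed graph theorem give
$$
\|G^\theta v\|_q\sim\|S^\theta v\|_q+\|v\|_q\,.
$$
We take $v=P^\sigma u$ and use \eqref{eq:loc}. This proves the theorem for localized $u$, and approximation by $\Pi_n$ gives the general case.
\end{proof}

\section{Proof of the main result}\label{s:main}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $T_\lambda$ acts only in $x_d$. By Theorem~\ref{halfline} it is an automorphism of $L^q(\R^d_+)$, and both it and its inverse commute with $P^\sigma$. By Theorems~\ref{sep} and~\ref{halfline}, a function $u\in L^q$ thus belongs to $\dom_qL_\lambda^{s/2}$ if and only if $\partial_d^\sigma T_\lambda u$ and $P^\sigma T_\lambda u$ belong to $L^q$. In that case
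$$
\|L_\lambda^{s/2}u\|_q\sim\|\partial_d^\sigma T_\lambda u\|_q+\|P^\sigma T_\lambda u\|_q\,.
$$
It remains to apply \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
We write $p=p_\lambda$. Fix $0\neq\phi\in C_c^\infty(\R^{d-1})$, with $\phi=1$ if $d=1$.

\medskip
\emph{Step 1. An example.} Let $f(x):=x^p\zeta(x)$, where $\zeta\in C_c^\infty([0,\infty))$ equals one near zero, and let $u_0:=\phi\otimes f$. If $p\leq\nu<M$, then
\begin{equation}\label{eq:example}
u_0\in\dom_qL_\lambda^{s/2}\setminus\tH^{\sigma,q}\,,\qquad\text{and}\qquad u_0\notin\dom_qL_\mu^{s/2}\ \ \text{if}\ p\notin E_\mu\,.
\end{equation}
Indeed, $(z-p)\widehat f(z)$ is the Mellin transform of the test function $x^{p+1}\zeta'$, and $\omega_\lambda(p)=0$. Hence $T_\lambda f\in\cS(-1,\infty)$, and $u_0\in\dom_qL_\lambda^{s/2}$ by Theorem~\ref{main}. On the other hand, $T_\mu f=\omega_\mu(p)x^p$ near zero, and $\omega_\mu(p)\neq0$ if $p\notin E_\mu$. Since $x^{p-\sigma}\notin L^q(0,1)$, the two negative assertions follow from \eqref{eq:hardy}.

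\medskip
\emph{Step 2. Parts (1) and (2).} Suppose that $\nu<p$, or that $p\in E_\mu$ and $\nu<M$. Then every factor of $T_\lambda$ occurs in $T_\mu$, so $T_\mu T_\lambda^{-1}$ is a polynomial in $\cH$. The inclusion and \eqref{eq:ineq} follow from Theorem~\ref{main} and \eqref{eq:Hinv}.

Now let $p\notin E_\mu$ and $\nu\geq p$. If $\nu<M$, the inclusion fails by \eqref{eq:example}. If $\nu\geq M$, choose $0<s_2<s_1<s$ whose values of $\nu$ lie in $(p,M)$. By \eqref{eq:example}, $u_0\in\dom_qL_\lambda^{s_1/2}\setminus\dom_qL_\mu^{s_2/2}$, so the inclusion fails by (F3). This proves (2). Part (1) follows, because $p_\lambda<p_\mu$ implies $p_\lambda\notin E_\mu$.

\medskip
\emph{Step 3. Part (3).} Test functions lie in both domains by Theorem~\ref{main} and \eqref{eq:Hinv}. By Theorem~\ref{sep}, inequality \eqref{eq:ineq} on $C_c^\infty(\R^d_+)$ follows from the one on $C_c^\infty(\R_+)$. It also implies the latter, as one sees by taking $\phi(\epsilon x')u(x_d)$ and letting $\epsilon\to0$. So let $d=1$. For $u\in C_c^\infty(\R_+)$, Theorem~\ref{halfline} and \eqref{eq:RL} give
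\begin{equation}\label{eq:test}
\|A_\lambda^{s/2}u\|_q\sim\|\Op(\omega_\lambda(\cdot+\sigma))\,\partial^\sigma u\|_q\,.
\end{equation}
Only the values of $\omega_\lambda$ on $\re z=\nu$ enter here. On this line $\omega_\lambda$ has a simple zero at $\nu$ if $\nu\in E_\lambda$, and it has no other zeros or poles. If $\nu\notin E_\lambda\setminus E_\mu$, then $\omega_\mu/\omega_\lambda$ has no pole on the line, and \eqref{eq:ineq} follows from \eqref{eq:mikhlin}.

Let $\nu\in E_\lambda\setminus E_\mu$, and let $u_n(x):=x^\nu\eta(n^{-1}\ln x)$ with $0\neq\eta\in C_c^\infty(\R)$. By \eqref{eq:test} for $\mu$, \eqref{eq:mikhlin} and \eqref{eq:hardy},
$$
\|A_\mu^{s/2}u_n\|_q\sim\|\partial^\sigma u_n\|_q\gtrsim\|x^{-\sigma}u_n\|_q\sim n^{1/q}\,.
$$
For an integer $k\geq\sigma$ we can write
$$
\omega_\lambda(z+\sigma)\,\frac{\Gamma(1+z+\sigma)}{\Gamma(1+z)}=m(z)\,(z+\tfrac1q)\,(1+z+\tfrac1q)^k\,,
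$$
where $\Op(m)$ is bounded by \eqref{eq:mikhlin}. The isometry preceding \eqref{eq:mikhlin} takes $x^{-\sigma}u_n$ to $\eta(y/n)$ and the multiplier $z+\frac1q$ to $\partial_y$. Therefore
$$
\|A_\lambda^{s/2}u_n\|_q\lesssim\|(1+\partial_y)^k\partial_y[\eta(y/n)]\|_{L^q(\R)}\lesssim n^{1/q-1}\,,
$$
and \eqref{eq:ineq} fails.

\medskip
\emph{Step 4. Part (4).} If $\nu<p$, the domain is $\tH^{\sigma,q}$, in which test functions are dense.

Let $\nu=p$. Sums of products of test functions are dense in $\tH^{\sigma,q}$. By Theorems~\ref{main} and~\ref{sep}, it therefore suffices to take $d=1$ and to approximate $T_\lambda^{-1}v$ for $v\in C_c^\infty(\R_+)$. Define $u_\epsilon\in\cS(-1,p+\epsilon)$ by
$$
\widehat u_\epsilon(z)=\frac{z+1}{z-p-\epsilon}\,\widehat v(z)\,.
$$
It is a limit of test functions in $\cS(-1,p+\epsilon)$, hence in the graph norm. The function $r_\epsilon:=T_\lambda u_\epsilon-v$ has Mellin transform $\epsilon\,\widehat v(z)/(z-p-\epsilon)$, so $\|r_\epsilon\|_q=O(\epsilon)$. By \eqref{eq:RL}, $e^{y/q}(\partial^\sigma r_\epsilon)(e^y)$ is the convolution of the Schwartz function $e^{y/q}(\partial^\sigma v)(e^y)$ with $-\epsilon e^{\epsilon y}\one_{y<0}$. Young's inequality gives $\|\partial^\sigma r_\epsilon\|_q=O(\epsilon^{1-1/q})$. Thus $u_\epsilon\to T_\lambda^{-1}v$ in the graph norm.

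Finally, suppose that $C_c^\infty(\R^d_+)$ is a core for some $\nu>p$. By (F2) it is then a core for all smaller powers, so we may assume $p<\nu<\min\{p+\alpha,M\}$. Then $\nu\notin E_\lambda$. By \eqref{eq:test} and Theorem~\ref{sep}, the graph norm on test functions is equivalent to the norm of $H^{\sigma,q}$. The domain would thus equal $\tH^{\sigma,q}$, contradicting \eqref{eq:example}.
\end{proof}

\begin{remark}\label{oned}
For $d=1$ and every $s>0$, one has $\dom_qA_\lambda^{s/2}\subset\dom_qA_\mu^{s/2}$ if and only if $\Theta_\mu/\Theta_\lambda$ has no pole in $-1/q\leq\re z\leq\nu$. Indeed, by Theorem~\ref{halfline} the inclusion means that $\Op(m)$ preserves $\tH^{\sigma,q}$, where $m$ is rational, $m(\infty)=1$, and $m$ has the same poles as $\Theta_\mu/\Theta_\lambda$ in this strip. If there are none, this follows from \eqref{eq:RL} and \eqref{eq:mikhlin}. Otherwise take a test function $v$ such that $\widehat v$ does not vanish at these poles. Shifting the contour shows that, up to $O(x^{\nu+\epsilon})$ near zero, $\Op(m)v$ is a nontrivial combination of terms $x^\kappa(\ln x)^k$ with $\re\kappa\leq\nu$. By \eqref{eq:hardy} it is not in $\tH^{\sigma,q}$.
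\end{remark}

Next we identify the boundary term that appears above the threshold. The proposition covers every $s\leq2$ with $\nu>p$. For $d=1$, spaces on $\R^{d-1}$ are to be read as $\C$.

\begin{proposition}\label{trace}
Let $q$ be admissible and $p<\nu<\min\{p+\alpha,M\}$. For each $u\in\dom_qL_\lambda^{s/2}$ there is a unique $\gamma u\in L^q(\R^{d-1})$ such that
$$
x_d^{-\sigma}\bigl(u-x_d^p\,\gamma u\bigr)\in L^q(\R^d_+)\,.
$$
The map $\gamma$ is bounded from $\dom_qL_\lambda^{s/2}$ onto $B^{\nu-p}_{q,q}(\R^{d-1})$, and its kernel is $\tH^{\sigma,q}$.
\end{proposition}

\begin{proof}
Uniqueness holds because $x^{p-\sigma}\notin L^q(0,1)$. Let $v:=T_\lambda u\in\tH^{\sigma,q}$. Inverting the single factor in \eqref{eq:omega} gives
$$
u=v-(1+p)\,x_d^p\int_{x_d}^\infty y^{-p-1}v(\cdot,y)\,dy\,.
$$
We put $\gamma u:=-(1+p)\int_0^\infty w(y)\,\frac{dy}y$ with $w(y):=y^{-p}v(\cdot,y)$. By \eqref{eq:hardy} and \eqref{eq:split}, the function
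$$
y^{-(\nu-p)}\bigl(\|w(y)\|_{L^q(\R^{d-1})}+y^\sigma\|w(y)\|_{H^{\sigma,q}(\R^{d-1})}\bigr)
$$
has norm $\lesssim\|v\|_{H^{\sigma,q}}$ in $L^q(dy/y)$. As $0<\nu-p<\sigma$, the $J$-method \cite[Sections 3.2 and 6.2]{BL} shows that $\gamma$ is bounded into $(L^q,H^{\sigma,q})_{(\nu-p)/\sigma,\,q}=B^{\nu-p}_{q,q}$. Moreover,
\begin{equation}\label{eq:rest}
u-x_d^p\,\gamma u=v+(1+p)\int_0^1t^{-p-1}v(x',tx_d)\,dt\,.
\end{equation}
Replacing $v$ by $v(x',tx_d)$ multiplies both $\|x_d^{-\sigma}v\|_q$ and $\|\partial_d^\sigma v\|_q$ by $t^\nu$. Since $\nu>p$, the integral in \eqref{eq:rest} converges with respect to both norms. The first convergence gives the defining property of $\gamma u$. It also implies convergence in $L^q$ on each slab $0<x_d<R$, so the Riemann--Liouville derivative may be taken under the integral in the sense of distributions. Thus $\gamma u=0$ implies $\partial_d^\sigma u\in L^q$, and then $u\in\tH^{\sigma,q}$ by Theorem~\ref{sep}. The converse follows from \eqref{eq:Hinv}, \eqref{eq:hardy} and uniqueness.

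For $d=1$, surjectivity follows from \eqref{eq:example}. For $d\geq2$, let $g=\sum_{j\geq0}g_j$ be the Littlewood--Paley decomposition of $g\in B^{\nu-p}_{q,q}$, and let $\tilde\Delta_j$ be enlarged projections with $\tilde\Delta_jg_j=g_j$. Choose $\eta\in C_c^\infty(1,2)$ with $(1+p)\int y^{-p-1}\eta\,dy=-1$. For integers $k\geq0$, Bernstein's inequality and the disjointness of the supports give
$$
\Bigl\|\sum_{j\geq0}(\tilde\Delta_jh_j)(x')\,\eta(2^jx_d)\Bigr\|_{H^{k,q}}^q\lesssim_k\sum_{j\geq0}2^{j(kq-1)}\|h_j\|_q^q\,.
$$
By complex interpolation this also holds for $k=\sigma$. With $h_j=2^{-jp}g_j$, the sum on the left is a function $v\in\tH^{\sigma,q}$ with $\gamma T_\lambda^{-1}v=g$.
\end{proof}

We close by examining the two assumptions of Theorem~\ref{main}.

\begin{proposition}\label{opt}
Let $\lambda\geq\lambda_*$ and $1<q<\infty$.
\begin{enumerate}
\item If $q$ is not admissible, then $e^{-tL_\lambda}$ is unbounded on $L^q$ for every $t>0$.
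\item Let $q$ be admissible, $\alpha<2$, $0\notin E_\lambda$ and $\nu\geq\alpha$. Then no nonzero, nonnegative $u\in C_c^\infty(\R^d_+)$ belongs to $\dom_qL_\lambda^{s/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{fibers}(c) and duality we may assume $d=1$ and $1/q\leq-p$. By scaling it suffices to treat one value of $t$. Let $0\neq f\in C_c^\infty(\R_+)$ and $w_t:=e^{-tx^{-\alpha}}Wf\in\cS(-1-p,\infty)$. The Mellin transform of $e^{-tA}f$ is $\widehat w_t/\Theta$. Shifting the contour past $p$ gives
$$
e^{-tA}f(x)=-\frac{\widehat w_t(p)}{\Theta'(p)}\,x^p+o(x^p)\qquad\text{as}\ x\to0\,.
$$
After the substitution $r=x^{-\alpha}$, the function $t\mapsto\widehat w_t(p)$ is the Laplace transform of a nonzero integrable function. Hence $\widehat w_t(p)\neq0$ for some $t$, and then $e^{-tA}f\notin L^q$.

(2) The domains decrease with $s$, so let $\nu=\alpha$. If $u\in\dom_qL_\lambda^{s/2}$, then $f:=L_\lambda u$ belongs to $\dom_qL_\lambda^{s/2-1}$. For this power, the parameters $\sigma$ and $\nu$ are $1/q$ and $0$. With the corresponding $T_\lambda$, Theorem~\ref{main} and \eqref{eq:hardy} give $x_d^{-1/q}T_\lambda f\in L^q$. For small $x_d$, however,
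$$
f(x)=-\mathcal A_d\int_{\R^d_+}\frac{u(y)}{|x-y|^{d+\alpha}}\,dy\,.
$$
So $f$ is continuous up to the boundary, and $f(x',0)<0$. Thus $T_\lambda f(x)\to\omega_\lambda(0)f(x',0)\neq0$ as $x_d\to0$, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma \ref{theta}}\label{s:theta}

\emph{Step 1.} By the reflection formula,
$$
\psi(z)=\lambda-\lambda_0+\frac{\Gamma(1+z)}{\Gamma(1+z-\alpha)}\,\frac{\sin\pi(\frac\alpha2-z)}{\sin\pi(\alpha-z)}\,.
$$
As $\tau\to\pm\infty$, the quotient of sines tends exponentially fast to $e^{\mp i\pi\alpha/2}$. Stirling's formula therefore gives, uniformly in vertical strips,
\begin{equation}\label{eq:psi}
\psi(z)=|\tau|^\alpha(1+o(1))\,,\qquad\psi'(z)/\psi(z)=O(|\tau|^{-1})\,.
\end{equation}
By Cauchy's estimate, $(\psi'/\psi)'=O(|\tau|^{-1})$ as well.

We define $h$ by
$$
\psi(z)=(p-z)(z+p+1-\alpha)\,h(z)
$$
and look for $\Theta$ in the form
\begin{equation}\label{eq:Theta}
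\Theta(z)=\alpha^{(2z+1)/\alpha}\,\frac{\Gamma(\frac{p+1+z}\alpha)}{\Gamma(\frac{p-z}\alpha)}\,N(z)\,.
\end{equation}
The difference equation in (a) then becomes $N(z)=h(z)N(z-\alpha)$. If $\alpha=2$, then $h=1$ and we take $N=1$. In Steps 2 and 3 we assume $\alpha<2$.

\medskip
\emph{Step 2.} The binomial series gives $2\mathcal A_1(2\sinh\frac y2)^{-1-\alpha}=\sum_{k\geq0}a_ke^{-c_ky}$, where $c_k=k+\frac{1+\alpha}2$ and $0<a_k\lesssim\langle k\rangle^\alpha$. Put $w=z-p_*$ and $w_0=p-p_*$, so that $(p-z)(z+p+1-\alpha)=w_0^2-w^2$. Integrating \eqref{eq:C} term by term and using $\psi(z)=C(p)-C(z)$, we find
$$
h(z)=\sum_{k\geq0}\frac{a_kc_k}{(c_k^2-w_0^2)(c_k^2-w^2)}\,,\qquad-1<\re z<\alpha\,.
$$
In this strip $|\re w|<c_0$, so every term has positive real part. Hence the principal logarithm $\ell:=\ln h$ is holomorphic there. It is real on the real axis, and $\ell(\alpha-1-z)=\ell(z)$. By \eqref{eq:psi}, in closed substrips,
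\begin{equation}\label{eq:ell}
\ell(z)=(\alpha-2)\ln\langle\tau\rangle+O(1)\,,\qquad\ell'(z)=O(\langle\tau\rangle^{-1})\,.
\end{equation}

\medskip
\emph{Step 3.} For $-1-\frac\alpha2<\re z<\frac\alpha2$ let
$$
n(z):=\frac\pi{2\alpha^2}\int_\R\frac{\ell(z+\frac\alpha2+iy)}{\cosh^2(\pi y/\alpha)}\,dy\,,\qquad N(z):=\exp\int_{-1/2}^zn(\zeta)\,d\zeta\,.
$$
The symmetries of $\ell$ show that $n$ is real on the real axis and that $n(-1-z)=n(z)$. Hence $N(\bar z)=\overline{N(z)}$ and $N(z)N(-1-z)=1$. The kernel in the definition of $n$ decays exponentially and has integral $1/\alpha$. So \eqref{eq:ell} gives, in closed substrips,
\begin{equation}\label{eq:n}
n(z)=\tfrac{\alpha-2}\alpha\ln\langle\tau\rangle+O(1)\,,\qquad n'(z)=O(\langle\tau\rangle^{-1})\,.
\end{equation}

Let $F$ be a primitive of $\ell$, and let $|\re z-p_*|<\frac12$. In the strip $|\re\zeta|\leq\frac\alpha2$, the function $\zeta\mapsto(\pi/\alpha)^2F(z+\zeta)/\sin^2(\pi\zeta/\alpha)$ has its only singularity at zero, with residue $\ell(z)$. Integrating over the boundary of the strip yields
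$$
\ell(z)=\frac\pi{2\alpha^2}\int_\R\frac{F(z+\frac\alpha2+iy)-F(z-\frac\alpha2+iy)}{\cosh^2(\pi y/\alpha)}\,dy=\int_{z-\alpha}^zn(\zeta)\,d\zeta\,.
$$
That is, $N(z)=h(z)N(z-\alpha)$. This equation continues $N$ meromorphically to $\C$. Since $h$ has no zeros or poles in $-1<\re z<\alpha$, the function $N$ has none in $-1-\frac\alpha2<\re z<\alpha$. By the symmetry $z\mapsto-1-z$, it has none in $-1-\alpha<\re z<\alpha$.

\medskip
\emph{Step 4.} Now let $\alpha\in(0,2]$. Parts (a) and (b) can be read off from \eqref{eq:Theta}. By Stirling's formula, the logarithmic derivative of $\Theta/N$ is $\frac2\alpha\ln|\tau|+O(1)$, and its derivative is $O(|\tau|^{-1})$. With \eqref{eq:n}, this proves the estimates for $\Phi$ and $\Phi'$ in a strip of width larger than $\alpha$, in which $\Theta$ has finitely many zeros and poles. The difference equation and \eqref{eq:psi} carry these properties to every vertical strip. Finally, we integrate $\re\Phi$ horizontally from the line $\re z=-\frac12$, where $|\Theta|=1$. This gives $|\Theta(z)|\sim|\tau|^{\re z+1/2}$ and completes the proof of (c).\qed

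\begin{thebibliography}{99}

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}. Springer, 1976.

\bibitem{BD} K. Bogdan, B. Dyda, \emph{The best constant in a fractional Hardy inequality}. Math. Nachr. \textbf{284} (2011), 629--638.

\bibitem{BDG} L. Bruneau, J. Derezi\'nski, V. Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}. Ann. Henri Poincar\'e \textbf{12} (2011), 547--590.

\bibitem{BM} T. A. Bui, K. Merz, \emph{Equivalence of Sobolev norms in Lebesgue spaces for Hardy operators in a half-space}. arXiv:2309.02928.

\bibitem{CKSV} S. Cho, P. Kim, R. Song, Z. Vondra\v cek, \emph{Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings}. J. Math. Pures Appl. \textbf{143} (2020), 208--256.

\bibitem{Co} M. G. Cowling, \emph{Harmonic analysis on semigroups}. Ann. of Math. \textbf{117} (1983), 267--283.

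\bibitem{DG} J. Derezi\'nski, V. Georgescu, \emph{On the domains of Bessel operators}. arXiv:2101.01001.

\bibitem{FM} R. L. Frank, K. Merz, \emph{On Sobolev norms involving Hardy operators in a half-space}. J. Funct. Anal. \textbf{285} (2023); arXiv:2303.05348.

\bibitem{FMS} R. L. Frank, K. Merz, H. Siedentop, \emph{Equivalence of Sobolev norms involving generalized Hardy operators}. Int. Math. Res. Not. (2021), 2284--2303.

\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Sharp fractional Hardy inequalities in half-spaces}. In: Around the research of Vladimir Maz'ya I, Springer, 2010, 161--167.

\bibitem{Gr} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}. Adv. Math. \textbf{268} (2015), 478--528.

\bibitem{Ha} M. Haase, \emph{The functional calculus for sectorial operators}. Birkh\"auser, 2006.

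\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, L. Weis, \emph{Analysis in Banach spaces, Vol. I}. Springer, 2016.

\bibitem{JM} T. Jakubowski, P. Maciocha, \emph{Heat kernel estimates of fractional Schr\"odinger operators with Hardy potential on half-line}. arXiv:2311.06683.

\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, J. Zheng, \emph{Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential}. Math. Z. \textbf{288} (2018), 1273--1298.

\bibitem{KMP} N. Krugljak, L. Maligranda, L. E. Persson, \emph{On an elementary approach to the fractional Hardy inequality}. Proc. Amer. Math. Soc. \textbf{128} (2000), 727--734.

\bibitem{MNS} G. Metafune, L. Negro, C. Spina, \emph{$L^p$ estimates for the Caffarelli--Silvestre extension operators}. arXiv:2103.10314.

\bibitem{PZ} P. Patie, Y. Zhao, \emph{Spectral decomposition of fractional operators and a reflected stable semigroup}. arXiv:1606.04034.

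\bibitem{St} R. S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}. J. Math. Mech. \textbf{16} (1967), 1031--1060.

\bibitem{We} L. Weis, \emph{Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity}. Math. Ann. \textbf{319} (2001), 735--758.

\bibitem{XYZ} Y. Xiong, X. Yao, J. Zhang, \emph{Intertwining operators for relativistic Hardy operators and applications}. arXiv:2611.37070.

\end{thebibliography}

\end{document}
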